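\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CH}{{\mathcal H}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A faithfulness theorem for the octahedron recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Running the bounded octahedron recurrence through a tetrahedron and through a $1/4$-octahedron produces an associator and a commutor for hives, and hence an action of the cactus group $J_n$. We prove that over the positive reals, and for hives of size at least $2^{n+3}$, this action is faithful. The axioms of a coboundary category therefore account for all the identities between these two operations. We then use the same method to show that Drinfeld's unitarization embeds $J_n$ in the completed braid group. It follows that the fundamental group of $\overline M_{0,n+1}(\R)$ is residually torsion-free nilpotent.
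\end{abstract}

\maketitle

\section{Introduction}

This paper is about the identities satisfied by the {\em bounded octahedron recurrence}, the version with walls of the recurrence of Robbins and Rumsey \cite{RR86}. Henriques \cite{Hen07} proved that it is periodic over a rectangle, and found further unexpected symmetries in other domains. It is natural to ask for a complete list of identities. We give one in the setting for which the recurrence was invented.

Over the quadrant $x,y\ge0$, the recurrence says that $F(x,y,t+1)F(x,y,t-1)$ equals
\begin{equation}\label{rec}
\begin{cases}
F(x+1,y,t)F(x-1,y,t)+F(x,y+1,t)F(x,y-1,t)&\text{if }x,y>0,\\
F(x+1,0,t)F(x-1,0,t)&\text{if }x>0=y,\\
F(0,y+1,t)F(0,y-1,t)&\text{if }y>0=x,\\
F(1,0,t)F(0,1,t)&\text{if }x=y=0.
\end{cases}
\end{equation}
Knutson, Tao and Woodward \cite{KTW04} ran its tropical version through a tetrahedron to get an associator for the triangular arrays called hives. Henriques and Kamnitzer \cite{HK06b} ran it through a $1/4$-octahedron to get a commutor, and recovered in this way the coboundary category of $\mathfrak{gl}(N)$-crystals. The axioms of a coboundary category are encoded by the {\em cactus groups} $J_n$, just as those of a braided category are encoded by the braid groups \cite{HK06a}. So $J_n$ acts on the set $\CH_{n,N}$ of $(n+1)$-gons filled with hives of size $N$. Our main result is that there are no further relations:

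\begin{Theorem}\label{main}
Let $N\ge2^{n+3}$. Over the semifield $\Q_{>0}$ or $\R_{>0}$, the action of $J_n$ on $\CH_{n,N}$ defined by the bounded octahedron recurrence is faithful.
\end{Theorem}

This is an analog of Artin's theorem that the braid group acts faithfully on the free group. To prove it, we differentiate the action along a locus of Toeplitz matrices, and show that the derivative of every nontrivial element has a pole.

The method has a second application. The kernel $PJ_n$ of $J_n\to S_n$ is the fundamental group of the real moduli space $\overline M_{0,n+1}(\R)$ \cite{DJS03,HK06a}. Drinfeld's unitarization of a braiding \cite{Dri90} gives a homomorphism $\xi$ from $J_n$ to the group $\widehat B_n$ obtained from the braid group by replacing its pure subgroup by the prounipotent completion.

\begin{Theorem}\label{braid}
The homomorphism $\xi:J_n\to\widehat B_n$ is injective. In particular, $PJ_n$ is residually torsion-free nilpotent.
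\end{Theorem}

The problem of comparing $PJ_n$ with its nilpotent quotients and with the braid group goes back to Etingof, Henriques, Kamnitzer and Rains \cite{EHKR10}. The closest earlier result we know is due to Mostovoy \cite{Mos19}. He embedded $PJ_n$ in a right-angled Coxeter group, and deduced that it is residually nilpotent and has a residually torsion-free nilpotent subgroup of finite index. The rational lower central series of $PJ_n$ was determined by Khoroshkin and Willwacher \cite{KW19}.

Our argument does not reach the tropical semifields. We end with a conjecture about that case.

\section{Hives and the cactus group}\label{s:hives}

Let $\F$ be a semifield, that is, a multiplicative abelian group with a commutative and associative addition over which multiplication distributes. A {\em hive} of size $N$ is an $\F$-valued function $f$ on $\{(i,j,k)\in\Z_{\ge0}^3: i+j+k=N\}$, taken up to a common factor. We impose no inequalities. The three {\em sides} of $f$ are the sequences
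\[
\frac{f(N-k,k,0)}{f(N,0,0)},\qquad \frac{f(0,N-k,k)}{f(0,N,0)},\qquad \frac{f(N-k,0,k)}{f(N,0,0)}\qquad(1\le k\le N).
\]

The {\em commutor} is defined on the $1/4$-octahedron $x,y\ge0$, $|t|\le N-x-y$, using the lattice points with $x+y+t\equiv N \bmod 2$. We put $F(i,k,-j)=f(i,j,k)$ on its lower face, apply (\ref{rec}), and read off the hive $f^*(i,j,k)=F(i,k,j)$ on its upper face.

Now take a polygon with vertices $0,1,\dots,n$. A {\em state} of a triangulation assigns a hive to each triangle $a<b<c$, with $i,j,k$ attached to $a,b,c$, in such a way that the sides agree along the diagonals.

The {\em associator} transports states across the flip of a diagonal. The four triangles involved are the faces of the tetrahedron $\{(i,j,k,l)\in\Z_{\ge0}^4:i+j+k+l=N\}$. We pass from two of them to the other two by the octahedron recurrence
\begin{equation}\label{assoc}
F_{13}F_{24}=F_{12}F_{34}+F_{14}F_{23}.
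\end{equation}
Here $F_{ab}$ is the value at $v+e_a+e_b$, for a point $v\in\Z_{\ge0}^4$ of sum $N-2$.

The cactus group $J_n$ has generators $s_{pq}$ for $0\le p<q\le n$, $q-p\ge2$. Writing $\bar k=p+q-k$, its relations are
\[
s_{pq}^2=1,\qquad s_{pq}s_{p'q'}=
\begin{cases}
s_{p'q'}s_{pq}&\text{if }q\le p',\\
s_{\bar q'\bar p'}s_{pq}&\text{if }p\le p'<q'\le q.
\end{cases}
\]
It maps to $S_n$ by letting $s_{pq}$ reverse the interval $\{p+1,\dots,q\}$. We call the $n$ objects being permuted {\em strands}.

To apply $s_{pq}$ to a state, first flip to a triangulation containing the chord $pq$. Then replace each triangle $p\le a<b<c\le q$, carrying a hive $f$, by the triangle $\bar c<\bar b<\bar a$, carrying $f^*$.

\begin{Proposition}\label{action}
The associators identify the states of all the triangulations with a single set $\CH_{n,N}$, and the above rule defines an action of $J_n$ on it.
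\end{Proposition}

The version for crystals is in \cite{HK06b}. The general case will follow from the formulas of the next section.

\section{A formula in terms of flags}

\subsection{The associator and the commutor}

Let $G=GL_N(\C)$, and let $U$ be the upper unitriangular subgroup. A {\em flag} is a point of $G/U$. Following Fock and Goncharov \cite{FG06}, we attach to three flags the complex valued hive
\[
f(i,j,k)=\det\big(x_a^{[i]}\,\big|\,x_b^{[j]}\,\big|\,x_c^{[k]}\big),
\]
where $x^{[i]}$ denotes the first $i$ columns of $x$. Let $\Delta_k(g)$ be the minor of $g$ in the last $k$ rows and first $k$ columns. The side of $f$ along $ab$ is then $\big(\Delta_k(x_a^{-1}x_b)\big)_k$. So a general point of $(G/U)^{n+1}$ gives a state of every triangulation. These states are related by associators, because (\ref{assoc}) is a three-term Pl\"ucker relation.

\begin{Lemma}[cf.\ \cite{FG06}]\label{coords}
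For each triangulation, the map from $(G/U)^{n+1}$ to the torus of $\C^\times$-valued states is dominant, and its general fiber is one $G$-orbit.
\end{Lemma}

\begin{proof}
A general pair of flags is moved by a unique element of $G$ to a pair $(U,EU)$ with $E$ antidiagonal. Knowing $E$ is the same as knowing the side $(\Delta_k(E))_k$. A general third flag is $gU$ for a unique lower triangular $g$, and then
\begin{equation}\label{lower}
f(i,j,k)=(-1)^{jk}\,\Delta_j(E)\;g_{[i+1,i+k],[1,k]},
\end{equation}
where $g_{I,I'}$ is the minor in rows $I$ and columns $I'$. These minors are birational coordinates on lower triangular matrices: one solves successively for the entries $g_{i+k,k}$. This settles the case of a triangle. The other triangles are then attached one at a time, each in a unique way.
\end{proof}

Let $P$ be the antidiagonal permutation matrix, and let $x^\tau=Px^TP$ be the reflection of $x$ in the antidiagonal. This anti-automorphism preserves $U$ and the minors $\Delta_k$. For $m\in G$, the map
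\[
\theta_m(x)=m\,(x^\tau)^{-1}
\]
is therefore defined on flags. Its relation to the Sch\"utzenberger involution is known, see \cite{GS18}. We need the following form of it.

\begin{Lemma}\label{comm}
If $f$ is the hive of a general triple $(x_a,x_b,x_c)$, then $f^*$ is the hive of $(\theta_mx_c,\theta_mx_b,\theta_mx_a)$.
\end{Lemma}

\begin{proof}
Translating the first triple, or changing $m$, only translates the second triple. So we may take them to be $(1,E,g)$ and $(1,g^\tau E^{-1},g^\tau)$. Put $\lambda_b=\Delta_b(E)$ and $\mu_a=\Delta_a(E^{-1}g)$. For nonnegative integers with $i+k+a+b=N$, let
\[
F(i,k,a-b)=(-1)^{k(a+b)}\,\mu_a\lambda_b\;g_{[a+i+1,a+i+k],[a+1,a+k]}.
\]
By (\ref{lower}), this gives the first hive when $a=0$ and the second when $b=0$. It remains to check (\ref{rec}) at $(x,y,t)=(i,k,a-b)$, where now $i+k+a+b=N-1$.

Away from $i=k=0$, every product in (\ref{rec}) carries the sign $+$ and the factor $\mu_a\mu_{a+1}\lambda_b\lambda_{b+1}$. For $k>0$, what is left is the Desnanot--Jacobi identity. When $i=0$, one of its terms vanishes because $g$ is lower triangular. For $k=0<i$, all the minors equal $1$.

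For $i=k=0$, let $\epsilon$ be the nonzero entry in column $b+1$ of $E$. Then $\lambda_{b+1}/\lambda_b=(-1)^b\epsilon$ and $\mu_{a+1}/\mu_a=(-1)^ag_{a+1,a+1}/\epsilon$. Their product is $(-1)^{a+b}g_{a+1,a+1}$, which is the last case of (\ref{rec}).
\end{proof}

\subsection{The action of the cactus group}

Let $x_p,x_q$ be such that all the minors $\Delta_k$ of $c=x_p^{-1}x_q$ are nonzero. There is a unique $m\in G$ with
\begin{equation}\label{mirror}
m^\tau=m,\qquad \theta_m(x_pU)=x_qU.
\end{equation}
Indeed, the second condition says that $m=x_qux_p^\tau$ with $u\in U$. The first then says that $Pcu$ is symmetric, and the Gauss decomposition of $Pc$ gives exactly one such $u$. The map $\theta_m$ is an involution. We define a birational involution $s_{pq}$ of $(G/U)^{n+1}$ by
\begin{equation}\label{flip}
x_k\longmapsto\theta_m(x_{\bar k})\quad(p\le k\le q),
\end{equation}
leaving the other flags alone.

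\begin{proof}[Proof of Proposition \ref{action}]
If $m$ and $m'$ are fixed by $\tau$, then $\theta_m\theta_{m'}\theta_m=\theta_{mm'^{-1}m}$. By the uniqueness in (\ref{mirror}), the maps (\ref{flip}) therefore satisfy the relations of $J_n$. By Lemma \ref{comm}, they induce the rule of Section \ref{s:hives}. By Lemma \ref{coords}, all the required identities then hold as identities of rational functions. Both sides are subtraction-free, so they hold in every semifield.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $w\in J_n$ acts trivially over $\Q_{>0}$. By Zariski density and Lemma \ref{coords}, it sends a general point of $(G/U)^{n+1}$ to a $G$-translate of itself. It also fixes the pair $(x_0U,x_nU)$, whose stabilizer is trivial. So $w$ acts trivially on $(G/U)^{n+1}$, and we have to show that this forces $w=1$.

There are three steps. The first is a general criterion for a product of matrices to have a pole. The second finds a configuration at which all the generators are singular, as mildly as possible. The third applies the criterion to the derivative of (\ref{flip}) near that configuration. Differentiating along an abelian locus is a standard source of braid group representations \cite{Lon94}.

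\subsection{First Step}

Consider the Cayley graph of $J_n$, with edges $w\to s_{pq}w$. As in \cite{Mos19}, the {\em label} of such an edge is the set $S$ of strands that $w$ puts in the positions $p+1,\dots,q$. Two labels {\em overlap} if they are neither nested nor disjoint.

Two consecutive edges with the same label are inverse to each other. Two consecutive edges with distinct labels $S,S'$ that don't overlap are two sides of a square, whose other two sides are labeled $S',S$. We order the edges of a path by the transitive relation generated by: $e\prec e'$ if $e$ comes before $e'$ and their labels are equal or overlap.

Let $X$ be a germ of complex manifold at a point $o$. Suppose that every oriented edge $e$ carries an invertible matrix $M_e$ of meromorphic functions on $X$, and that the product $M_\gamma$ along a path (from right to left) depends only on the endpoints. Suppose also that we have a finite set of {\em modes}, each with a label. For every edge $e$ and every mode $\alpha$ with the same label, we are given a function $t_{e,\alpha}$, a column vector $u_{e,\alpha}$ and a row vector $v_{e,\alpha}$. They are holomorphic, the function vanishes at $o$, and the two vectors don't. We assume:

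\begin{itemize}
\item[(a)] $M_e-\sum_\alpha u_{e,\alpha}v_{e,\alpha}/t_{e,\alpha}$ is holomorphic. The function $t_{e,\alpha}$ is unchanged if $e$ is reversed, or replaced by the opposite side of a square.
\item[(b)] The differential of $t_{e,\alpha}$ at $o$ depends only on $\alpha$, and these differentials are linearly independent.
\end{itemize}

A {\em stratum} is the common zero locus $Y$ of some functions $t_{e_1,\alpha_1},\dots,t_{e_r,\alpha_r}$ with distinct modes. It is smooth, and we say that it {\em uses} these modes. An edge $e$ is {\em regular} on $Y$ if no $t_{e,\alpha}$ vanishes identically on $Y$. In that case $M_e$ and its inverse are holomorphic at a general point of $Y$. We also assume:

\begin{itemize}
\item[(c)] Let $f$ belong to a finite set of edges, all regular on a stratum $Y$. Then there is an unused mode $\beta$, with the same label as $f$, such that no $t_{e,\alpha}$ with $e$ in this set and $\alpha\ne\beta$ vanishes identically on $Y\cap\{t_{f,\beta}=0\}$.
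\item[(d)] Let $e,e'$ be consecutive edges with overlapping labels $S,S'$. Let $Y$ be a stratum on which $t_{e,\alpha}$ and $t_{e',\alpha'}$ vanish, and which uses no mode with label $S\cup S'$. Then $v_{e',\alpha'}u_{e,\alpha}$ does not vanish identically on $Y$.
\end{itemize}

\begin{Lemma}\label{poles}
If $\gamma$ is a nonempty geodesic, then $M_\gamma$ is not holomorphic.
\end{Lemma}

\begin{proof}
We first explain how to {\em cut} a nonempty path $\gamma$ whose edges are regular on a stratum $Y$. Pick an edge $f$ of $\gamma$ with a label of minimal size, take $\beta$ as in (c), and let $Y'=Y\cap\{t_{f,\beta}=0\}$. Write $\gamma=\gamma_0f_1\gamma_1\cdots f_r\gamma_r$, where the $f_i$ are the edges that are not regular on $Y'$. They all have the same label as $f$. By (b), each $t_{f_i,\beta}$ is a unit times $t_{f,\beta}$ on $Y$. So $t_{f,\beta}^rM_\gamma|_Y$ is holomorphic at a general point of $Y'$, and its restriction to $Y'$ is a unit times
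\begin{equation}\label{lead}
M_{\gamma_r}u_r\,\big(v_rM_{\gamma_{r-1}}u_{r-1}\big)\cdots\big(v_2M_{\gamma_1}u_1\big)\,v_1M_{\gamma_0},
\end{equation}
where $u_i=u_{f_i,\beta}$ and $v_i=v_{f_i,\beta}$.

\smallskip
{\em Claim. Let $e\gamma e'$ be a geodesic with $e\prec e'$. Let $Y$ be a stratum on which $t_{e,\alpha}$ and $t_{e',\alpha'}$ vanish and the edges of $\gamma$ are regular. Suppose that the labels of the modes used by $Y$ are no bigger in size than any label of $\gamma$, and no bigger than the larger of the labels of $e$ and $e'$. Then $v_{e',\alpha'}M_\gamma u_{e,\alpha}$ does not vanish identically on $Y$.}
\smallskip

We use induction on the length of $\gamma$.

Case 1) The path $\gamma$ is empty. The labels of $e$ and $e'$ are distinct, since $ee'$ is a geodesic, so they overlap. Their union is too big to be used by $Y$, and (d) applies.

Case 2) Some edge of $\gamma$ is not $\succ e$. The first such edge can be moved across squares past all the earlier ones, so we may assume that it is the first edge $f$ of $\gamma$. Complete $ef$ to a square with other sides $\tilde f\tilde e$. By (a), these moves don't affect regularity. Taking the residue of $M_fM_e=M_{\tilde e}M_{\tilde f}$ along $t_{e,\alpha}=0$ gives
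\[
M_f\,u_{e,\alpha}v_{e,\alpha}=u_{\tilde e,\alpha}v_{\tilde e,\alpha}\,M_{\tilde f}.
\]
This holds in particular at a general point of $Y$, where $M_f$ is invertible. So on $Y$, the vector $M_fu_{e,\alpha}$ is a nonzero multiple of $u_{\tilde e,\alpha}$. We conclude by applying the claim to the shorter path that starts with $\tilde e$. The case where some edge is not $\prec e'$ is symmetric.

Case 3) The path $\gamma$ is nonempty and all its edges satisfy $e\prec f\prec e'$. Cut $\gamma$. Then $e\prec f_1\prec\dots\prec f_r\prec e'$. Each piece $\gamma_i$, with its two neighboring edges, satisfies the hypotheses of the claim on $Y'$. The size conditions hold because the label of $f_i$ is minimal in $\gamma$, and at least one of the two neighbors is an $f_i$. By (\ref{lead}) and induction, $v_{e',\alpha'}M_\gamma u_{e,\alpha}|_Y$ has a pole of order $r$ along $Y'$. In particular it is nonzero. This proves the claim.

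To prove the lemma, cut $\gamma$ on the stratum $X$. The scalar factors in (\ref{lead}) are nonzero by the claim, and the outer factors are nonzero vectors. So $M_\gamma$ has a pole of order $r\ge1$.
\end{proof}

\begin{Remark}\label{tower}
For a given $\gamma$, the proof visits finitely many strata and edges. By (b), the regularity of an edge depends only on the modes in use. So the proof also applies to a sequence of germs $X_d$, where $X_d$ has the modes $1,\dots,d$, provided that each $t_{e,\alpha}$ on each stratum is either zero for all large $d$ or nonzero for all large $d$. Condition (c) and the conclusion are then to be read for all large $d$.
\end{Remark}

\subsection{Second Step}

We identify $R=\C[z]/(z^N)$ with the algebra of lower triangular Toeplitz matrices. Its elements commute and are fixed by $\tau$. Let $h_k(g)$ be the coefficient of $z^{N-1-k}$ in $g$. Then $h_k(g)=h_0(z^kg)$, the pairing $h_0(gg')$ is perfect, and $Pg$ is the Hankel matrix $\big(h_{a+b-2}(g)\big)_{a,b}$. Its leading principal minors are the $\pm\Delta_k(g)$. Given $g_1,\dots,g_n\in R^\times$ and a set of strands $T$, we write $g_T=\prod_{j\in T}g_j$.

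\begin{Lemma}\label{point}
If $N\ge2^{n+3}$, there is a point $o\in(R^\times)^n$ at which:
\begin{enumerate}
\item the functions $h_0(g_T)$ and $h_1(g_T)$, for $T\neq\emptyset$, have linearly independent differentials;
\item $h_0(g_T)=0$ and $\Delta_k(g_T)\ne0$ for all $T\ne\emptyset$ and $2\le k\le N$. In particular $h_1(g_T)\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $L=2^{n+1}$. Consider the following open conditions, where $T$ runs over all subsets of $\{1,\dots,n\}$.
\begin{itemize}
\item[(A)] The elements $g_T$ and $zg_T$ are linearly independent modulo $z^L$.
\item[(B)] For each $T_0$, the elements $g_T$ with $T\ne T_0$ and $z^kg_{T_0}$ with $0\le k<L$ are linearly independent modulo $z^{2L}$.
\end{itemize}
They hold for $g_j=\exp(2^jz)$. Indeed, each family is then a basis of solutions of a differential equation with constant coefficients, of order $L$ in (A) and less than $2L$ in (B).

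Condition (A) implies (1). The Jacobian is block triangular with respect to $j=\max T$, and its diagonal blocks pair $g_j$ with linearly independent elements of $R$.

We now arrange (2) for $T\subset\{1,\dots,j\}$, by induction on $j$. Let $K$ be the annihilator of the $g_T$ with $T\subset\{1,\dots,j-1\}$. By (A), we can move $g_j$ into $K$ by adding a multiple of $z^{N-L}$. This preserves (A) and (B), since $N-L\ge2L$. It is now enough to show that for $T_0\subset\{1,\dots,j-1\}$ and $2\le k\le N$, the function $\Delta_k$ is not identically zero on $g_{T_0}K$, as we can then perturb $g_j$ inside $K$.

The space $g_{T_0}K$ is the annihilator of the span $V$ of the $g_T/g_{T_0}$ with $T\subset\{1,\dots,j-1\}$. If $k>L$, then $z^{k-1}\notin V+z^kR$ by (A). So some $g\in g_{T_0}K$ has $h_{k-1}(g)\ne0$ and $h_i(g)=0$ for $i>k-1$. If $2\le k\le L$, then $z^{k-1}\notin V+\langle1,\dots,z^{k-2}\rangle$ by (B). So some $g\in g_{T_0}K$ has $h_{k-1}(g)\ne0$ and $h_i(g)=0$ for $i<k-1$. In both cases $\Delta_k(g)=\pm h_{k-1}(g)^k\ne0$.
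\end{proof}

\subsection{Third Step}

Let $X$ be the germ of $(R^\times)^n$ at $o$. We map it to $(G/U)^{n+1}$ by $x_k=g_1\cdots g_k$. For such configurations, the solution of (\ref{mirror}) is $m=x_px_q$, and $s_{pq}$ just reverses $g_{p+1},\dots,g_q$. By Lemma \ref{point}, the action is defined at a general point of $X$ and at all its permutations.

We write a tangent vector at $x_kU$ as $x_k\eta_k$, with $\eta_k\in\mathfrak{gl}_N/\mathfrak u$ and $\mathfrak u=\operatorname{Lie}U$. For an edge $e:w\to s_{pq}w$, let $M_e$ be the derivative of $s_{pq}$ at $w\cdot x$, as a function of $x\in X$. By the chain rule, $M_\gamma$ depends only on the endpoints of $\gamma$. We take one mode for each label $S$, and drop it from the notation. We put $t_e=h_0(g_S)$. Conditions (b) and (c) follow from Lemma \ref{point}(1).

Let us check (a). The variation of $x'=\theta_m(x)$ is given by
\begin{equation}\label{var}
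\eta'=x'^{-1}\,\dot m\,(x^\tau)^{-1}-\eta^\tau.
\end{equation}
Put $\dot m=x_p\sigma x_p$, $H=Pg_S$, and $\zeta=\eta_q+\eta_p^\tau$, using lower triangular representatives. The linearization of (\ref{mirror}) says that $\sigma=g_S(\zeta+\nu)$, where $\nu\in\mathfrak u$ makes $H(\zeta+\nu)$ symmetric. Comparing the entries $(1,2)$ and $(2,1)$ gives
\[
t_e\,\nu_{12}=v_e(\eta),\qquad\text{where}\quad v_e(\eta)=(H\zeta)_{21}-(H\zeta)_{12}.
\]
For $k\ge3$, comparing the entries $(a,k)$ and $(k,a)$ with $a<k$ determines column $k$ of $\nu$ from the earlier columns. This only requires dividing by $\Delta_{k-1}(g_S)$, which is a unit on $X$.

So $\nu$ has a simple pole along $t_e=0$, and its residue solves the homogeneous equations. Let $E_{ab}$ denote the matrix units. When $t_e=0$, the matrix $E_{11}H$ lies in $\mathfrak u$ and is such a solution, with $(1,2)$ entry $h_1(g_S)$. The residue of $\sigma$ is therefore $v_e(\eta)\,g_SE_{1N}g_S/h_1(g_S)$.

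Write $c_{ab}=x_a^{-1}x_b$, computed in the configuration at the end of $e$. By (\ref{var}), the residue of $M_e$ is $u_ev_e$, where up to the unit $h_1(g_S)$ the vector $u_e$ has components
\begin{equation}\label{ue}
\eta_k=c_{kq}\,E_{1N}\,c_{pk}\quad(p<k<q),\qquad \eta_k=0\quad\text{otherwise}.
\end{equation}
For $p<k<q$, the entry $(N-1,2)$ of $\eta_k$ is $h_1(c_{kq})h_1(c_{pk})$. So $u_e\ne0$ at $o$. Clearly $v_e\neq0$ at $o$, and this proves (a).

Finally we check (d). Let $e'$ follow $e$, with chord $p'q'$ and a label $S'$ overlapping $S$. Where $t_{e'}=0$, the formula for $v_{e'}$ doesn't depend on the choice of representatives modulo $\mathfrak u$. We evaluate it on (\ref{ue}). If $p<p'<q<q'$, then $\zeta=\eta_{p'}^\tau=c_{pp'}E_{1N}c_{p'q}$. If $p'<p<q'<q$, then $\zeta=\eta_{q'}=c_{q'q}E_{1N}c_{pq'}$. In both cases $Pg_{S'}\zeta=(Pg_{S\cup S'})E_{11}(Pg_{S\cap S'})$, and so up to a unit
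\[
v_{e'}u_e=h_1(g_{S\cup S'})\,h_0(g_{S\cap S'})-h_0(g_{S\cup S'})\,h_1(g_{S\cap S'}).
\]
These four functions are part of a coordinate system that contains all the $t_e$. A stratum that doesn't use $S\cup S'$ leaves $h_0(g_{S\cup S'})$ free, and its coefficient is a unit. This proves (d).

Let $w\ne1$, and let $\gamma$ be a geodesic from $1$ to $w$. By Lemma \ref{poles}, the derivative $M_\gamma$ of $w$ has a pole. So $w$ does not act trivially, and Theorem \ref{main} is proved.\qed

\section{Applications}

We first prove Theorem \ref{braid}, by a second use of Lemma \ref{poles}. We then draw some consequences of the two theorems.

\subsection{The completed braid group}

Let $\delta_{pq}$ be the half twist on the strands $p+1,\dots,q$. Its square is a pure braid, and so has a unique square root in the prounipotent completion. The homomorphism $\xi$ is given by $\xi(s_{pq})=\delta_{pq}(\delta_{pq}^2)^{-1/2}$.

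The braid group acts on $n$-tuples $(g_1,\dots,g_n)$ of elements of a group by the moves $(g,h)\mapsto(ghg^{-1},g)$. For a prounipotent group this action extends to $\widehat B_n$, because pure braids act trivially on the abelianization of the free group. The braid $\delta_{pq}^2$ conjugates $g_{p+1},\dots,g_q$ by their product $c$. So for $p<j\le q$, the element $\xi(s_{pq})$ puts
\[
c^{-1/2}\,(g_{p+1}\cdots g_{j-1})\,g_j\,(g_{p+1}\cdots g_{j-1})^{-1}\,c^{1/2}
\]
in position $p+q+1-j$. If we write $g_j=x_{j-1}^{-1}x_j$, this takes a form parallel to (\ref{flip}):
\begin{equation}\label{turn}
x_k\longmapsto m\,x_{\bar k}^{-1}\,m\quad(p\le k\le q),\qquad m=(x_qx_p^{-1})^{1/2}x_p.
\end{equation}
If $\xi(w)=1$, then $w$ acts trivially by (\ref{turn}) on the generators of the free prounipotent group. That is an identity of convergent noncommutative power series. So $w$ also acts trivially on tuples of complex matrices close to the identity.

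\begin{proof}[Proof of Theorem \ref{braid}]
We apply (\ref{turn}) to affine transformations $x_k:v\mapsto a_kv+b_k$ of $\C^d\otimes\C^d$, with linear parts $a_k=a_k'\otimes a_k''$. The tuples $a'$ and $a''$ evolve separately by (\ref{turn}). Let $r=r'\otimes r''$ be the square root of $a_qa_p^{-1}$. The linear part $A$ and translation part $B$ of $m$ are
\[
A=ra_p,\qquad B=(1+r)^{-1}(b_q+rb_p),
\]
and the translation parts evolve by the linear map
\begin{equation}\label{lin}
b_k\longmapsto B+Aa_{\bar k}^{-1}(B-b_{\bar k})\qquad(p<k<q).
\end{equation}
This defines matrices $M_e$, depending on the initial values of $(a',a'')$.

{\em The germs.} Give the modes $\alpha=1,2,\dots$ labels $S(\alpha)$, so that every label occurs infinitely often. Choose complex numbers $\ell'_{\alpha j},\ell''_{\alpha j}$ for $1\le j\le n$, and put $\ell_\alpha(T)=\sum_{j\in T}(\ell'_{\alpha j}+\ell''_{\alpha j})$. We take them very general subject to $\ell_\alpha(S(\alpha))=2\pi i$. Let $X_d$ be the germ of all pairs $(a',a'')$ at the point $o$ given by
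\[
a_k'=\operatorname{diag}\Big(\exp\sum_{j\le k}\ell'_{\alpha j}\Big)_{\alpha\le d},\qquad
a_k''=\operatorname{diag}\Big(\exp\sum_{j\le k}\ell''_{\alpha j}\Big)_{\alpha\le d}.
\]

Squaring is a local biholomorphism at any invertible matrix with no two opposite eigenvalues. On diagonal tuples, (\ref{turn}) just permutes the increments. So the action on $(a',a'')$ continues holomorphically from the identity to $o$, along a general path in the variables $\ell',\ell''$. The matrices $M_e$ continue meromorphically. By analytic continuation, $M_\gamma$ depends only on the endpoints of $\gamma$, and it is the identity if $\gamma$ joins $1$ to an element of $\ker\xi$. To prove that $\xi$ is injective, it remains to check the hypotheses of Lemma \ref{poles}, in the form of Remark \ref{tower}.

{\em Condition} (a). Let $e$ have label $S$. Near $o$, the matrices $r'$ and $r''$ have simple eigenvalues $\rho'_\alpha$ and $\rho''_\alpha$. The function $1+\rho'_\alpha\rho''_\beta$ vanishes at $o$ only if $\alpha=\beta$ and $S(\alpha)=S$. For such $\alpha$, put $t_{e,\alpha}=1+\rho'_\alpha\rho''_\alpha$. This function has the required invariance, because a move whose chord doesn't cross $pq$ preserves the conjugacy classes of $r'$ and $r''$.

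Let $y=y'\otimes y''$ and $y^*=y'^*\otimes y''^*$ be the corresponding right and left eigenvectors, with $y^*y=1$. Where $t_{e,\alpha}=0$ we have $A^{-1}y=-a_p^{-1}y$. So by (\ref{lin}), condition (a) holds with
\[
v_{e,\alpha}(b)=y^*(b_q-b_p),\qquad (u_{e,\alpha})_k=(1-a_ka_p^{-1})\,y\quad(p<k<q),
\]
the other components being zero. Here $a_k$ is taken at the end of $e$. At $o$, the $k$-th component is $(1-\exp\ell_\alpha(T))\,y$ for a nonempty $T\subsetneq S$, and this is nonzero.

{\em Condition} (b). The function $t_{e,\alpha}$ is invariant under conjugating $a'$ or $a''$ by a diagonal matrix. So its differential at $o$ vanishes in the off-diagonal directions. On diagonal tuples it is equal to $1+\exp(\ell_\alpha(S(\alpha))/2)$.

{\em Condition} (c). For $d'>d$, consider the locus in $X_{d'}$ of matrices that are diagonal outside of their first $d\times d$ block. It is the product of $X_d$ with a germ of diagonal entries. On this locus, the $t_{e,\alpha}$ with $\alpha\le d$ are pulled back from the first factor, and those with $\alpha>d$ from the second. So a function $t_{e,\alpha}$ that is nonzero on a stratum stays nonzero as $d$ grows, as required in Remark \ref{tower}.

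Given $Y$ and a finite set of regular edges, choose $d$ so that their functions $t_{e,\alpha}$, for the used modes $\alpha$, are all nonzero on $Y\subset X_d$. Then take $\beta>d$ with the label of $f$. The stratum $Y\cap\{t_{f,\beta}=0\}$ contains a copy of $Y\subset X_d$, so these functions stay nonzero on it. For the unused modes $\alpha\neq\beta$, we apply (b).

{\em Condition} (d). We use as coordinates the tuples $(a',a'')$ at the vertex between $e$ and $e'$. This change of coordinates commutes with diagonal conjugation. So the tangent space at $o$ of every stratum still contains all the off-diagonal directions.

Let $pq$ be the chord of $e$. The chord of $e'$ has one endpoint $k$ with $p<k<q$, and one endpoint $l\notin[p,q]$. We have
\[
\kappa:=v_{e',\alpha'}u_{e,\alpha}=\pm\,y^*\,(1-a_ka_p^{-1})\,y,
\]
where now $y$ belongs to $(e,\alpha)$ and $y^*$ to $(e',\alpha')$. Since $\alpha\ne\alpha'$, each of the two terms of $\kappa$ is a product of two functions that vanish at $o$, one for each tensor factor. So $\kappa$ vanishes to second order, and it is enough to show that its Hessian is nonzero in some off-diagonal direction.

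Add $\epsilon E_{\alpha'\alpha}$ to both $a'_l$ and $a''_l$. This changes neither $y$ nor $a_ka_p^{-1}$, so $(1-a_ka_p^{-1})y$ remains a fixed nonzero multiple of the basis vector $e_\alpha\otimes e_\alpha$. On the other hand, each of $y'^*$ and $y''^*$ acquires an $\alpha$-th component of order exactly $\epsilon$. So $\kappa$ has order exactly $\epsilon^2$, which proves (d).

Hence $\xi$ is injective. It embeds $PJ_n$ in a prounipotent group over $\Q$, which gives the last assertion.
\end{proof}

\subsection{Orders and periods}

A finitely generated, residually torsion-free nilpotent group is bi-orderable, and by Gruenberg's theorem \cite{Gru57} it is residually a finite $p$-group for every prime $p$. So we get:

\begin{Corollary}
The group $\pi_1\big(\overline M_{0,n+1}(\R)\big)$ has a total order invariant under left and right multiplication. For every prime $p$, it is residually a finite $p$-group.
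\end{Corollary}

In particular $PJ_n$ is torsion-free, as was known from \cite{DJS03}. Together with Theorem \ref{main}, this determines all the periodic elements of the action on hives.

\begin{Corollary}
Let $N\ge2^{n+3}$, let $w\in J_n$, and let $k$ be the order of its image in $S_n$. If $w^k=1$ in $J_n$, then $w$ acts on $\CH_{n,N}$ over $\R_{>0}$ with order exactly $k$. Otherwise it acts with infinite order.
\end{Corollary}

\section{The tropical recurrence}

Let $\Z_t$ be the semifield of integers under $\max$ and $+$. Over $\Z_t$, the states that satisfy the rhombus inequalities index the highest weight elements in tensor products of $\mathfrak{gl}(N)$-crystals \cite{HK06b}. The action of $J_n$ on these elements is also the monodromy of the Bethe vectors of the Gaudin model \cite{HKRW20}.

Theorem \ref{main} does not imply that this action is faithful. A subtraction-free map can be nontrivial and yet have trivial tropicalization, as is the case for $(x,y)\mapsto\big(x(1+y)/(1+2y),y\big)$. Moreover, the poles used in our proof lie outside of the positive locus. We nevertheless expect the following.

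\begin{Conjecture}
For every $n$, the action of $J_n$ on $\CH_{n,N}$ over $\Z_t$ is faithful when $N$ is large enough.
\end{Conjecture}

By Theorem \ref{main}, a counterexample that works for all $N$ would be an identity between bijections of crystals whose subtraction-free lift by the octahedron recurrence is false.

\end{document}
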